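\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mn}{\mathsf{m}_n}
\newcommand{\gmn}{\mathsf{gm}_n}
\DeclareMathOperator{\tr}{tr}

\title[Gaussian replacement for independent strips]{A short proof of Gaussian replacement for random matrices with independent strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
While studying the graph connection Laplacian of pure-noise data, El Karoui and Wu considered symmetric random matrices whose strips above the diagonal are independent. Their main theorem says that if quadratic forms in the strips concentrate, the limiting spectral distribution is that of a Gaussian matrix with matching second moments. We give a short proof, based on differentiating a Schur complement along a segment. It needs fewer assumptions than the original argument, and it accounts for the entries to the left of the diagonal, which that argument omits. Our error bound has the same form as theirs, with the absolute constant $70$ in place of their model-dependent factor $4+2K_i(z)$.
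\end{abstract}

\maketitle

\section{Introduction}

The graph connection Laplacian \cite{SW} describes a dataset by a block matrix, in which each block records how two observations are best aligned. To interpret its spectrum, one needs to know what pure noise would produce. This question led El Karoui and Wu \cite{EW} to $nd\times nd$ symmetric matrices made of $n$ strips of height $d$. The parts of the strips above the diagonal are independent of each other, but the entries within a strip may be dependent.

\subsection{The replacement theorem and earlier work}
The result that \cite{EW} calls its main theorem, Theorem 3.1 there, compares the Stieltjes transform $\mn$ of such a matrix with the transform $\gmn$ of a Gaussian counterpart. With $v=\operatorname{Im}z$, it reads
\begin{equation}\label{eq:EW}
|\EE\,\mn(z)-\EE\,\gmn(z)|\le\frac1{nv^3}\sum_{i=1}^n\bigl(4+2K_i(z)\bigr)R_i .
\end{equation}
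Here $R_i$ bounds the fluctuations of quadratic forms in the $i$-th strip, and $K_i(z)$ bounds their means. The limiting spectral distributions (LSD) therefore agree when $n^{-1}\sum_iR_i\to0$ and the $K_i$ are bounded.

The proof in \cite{EW} exchanges one strip at a time, following Lindeberg's method (see Chatterjee \cite{Ch}). It approximates the two diagonal blocks of the resolvent separately, using the Fan--Hoffman theorem, Weyl's majorant theorem and the Sherman--Morrison--Woodbury formula. It also treats the exchanged strip as if it were a whole block row. This leaves a gap, described in Remark \ref{rem:gap}.

For $d=1$, Merlev\`ede and Peligrad \cite[Theorem 5]{MP} prove a related result under mixingale conditions, by a blocking argument. Yaskov \cite{Y1,Y2} combines Lindeberg's method with concentration of quadratic forms for sample covariance matrices. In \cite{Y2} he allows a bounded deterministic shift and shows, without a rate, that the resulting cross terms are negligible.

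\subsection{Our contribution -- Interpolating between bordered matrices}
From \cite{EW} we keep the strip-by-strip exchange, and the idea of comparing both strips with one deterministic quantity. The estimates are replaced by two observations.

First, border a matrix $Z$ with a block row $A$. The trace of the resolvent then depends on $A$ only through the function $z\mapsto A(Z-z)^{-1}A'$. An average of such functions arises in the same way, by bordering several copies of $Z$. We can therefore interpolate linearly, and the only bound needed along the way is that a resolvent has norm at most $1/v$.

Second, the entries to the left of the diagonal interact with the exchanged strip in at most $4d$ directions. The strip is small and centered in those directions, so they contribute only at second order.

The ingredients are classical. They are the perturbation determinant, the realization of sums of Herglotz functions by direct sums, the Kraus form of the map $S\mapsto\EE\,XSX'$, and the second-order resolvent estimate used in \cite{Ch,MP}.

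We obtain the statement about the LSD in full. It needs only the first of the three parts of Assumption B1 of \cite{EW}, and no condition on the $K_i$. We obtain \eqref{eq:EW} with $70$ in place of $4+2K_i(z)$. For a fixed model, this improves the order of the bound from $v^{-5}$ to $v^{-3}$ as $v\to0$.

We fall short of the printed statement in one numerical respect. When $K_i(z)<33$ our constant is the larger one, by a factor of at most $17.5$. We do recover the printed constant under the hypotheses that the argument of \cite{EW} actually uses, and for large $n$ in the applications of that paper, but not in every case. See Remark \ref{rem:const} and Section \ref{sec:blocks}.

\subsection{Organization of the paper}
Section \ref{sec:theory} states the theorem, reduces it to the exchange of a single strip, and draws the consequences. Section \ref{sec:blocks} concerns independent blocks. The Appendix carries out the exchange.

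\medskip
\noindent\textbf{Notations.} The transpose of $A$ is $A'$. The operator, trace and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_F$. Throughout, $z\in\CC^+$ and $v=\operatorname{Im}z$. Scalars stand for multiples of the identity where appropriate.

\section{Theory}\label{sec:theory}

Let $N=nd$. Let $M_n$ and $GM_n$ be real symmetric $N\times N$ random matrices with centered, square-integrable entries and zero $d\times d$ diagonal blocks. Put
\[
\mn(z)=\frac1N\tr\Bigl(\frac{M_n}{\sqrt N}-z\Bigr)^{-1},\qquad
\gmn(z)=\frac1N\tr\Bigl(\frac{GM_n}{\sqrt N}-z\Bigr)^{-1}.
\]
The \emph{strip} $X_i\in\RR^{d\times N}$ is the $i$-th block row of $M_n/\sqrt N$ with its first $id$ columns set to zero. The strip $Y_i$ is obtained from $GM_n$ in the same way.

\subsection{Comparison with a Gaussian matrix}\

\medskip
\noindent\textbf{Assumption Q($R$).} A real random matrix $X$ satisfies Q($R$) if, for every deterministic real symmetric $\Gamma$,
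\begin{equation}\label{eq:Q}
\EE\bigl\|X(\Gamma-z)^{-p}X'-\EE[X(\Gamma-z)^{-p}X']\bigr\|\le\frac{R}{v^p},\qquad p=1,2.
\end{equation}

\noindent\textbf{About Assumption Q($R$).} For $X=X_i$ and $R=R_i$, the cases $p=1$ and $p=2$ are Assumptions B1.1 and B1.3 of \cite{EW}. Their Assumption B1.2 is $\|\EE[X_i(\Gamma-z)^{-2}X_i']\|\le K_i(z)$, and we do not use it.

The substitution $\Gamma\mapsto(\Gamma-\operatorname{Re}z)/v$ shows that each case of \eqref{eq:Q} holds for all $z\in\CC^+$ once it holds for one. Cauchy's formula on the circle with center $z$ and radius $v/2$ then shows that the case $p=1$ alone implies Q($4R$).

\begin{theorem}\label{thm:main}
Suppose that $X_1,\dots,X_n$ are independent, and that $Y_1,\dots,Y_n$ are independent Gaussian matrices. Suppose that, for each $i$, both $X_i$ and $Y_i$ satisfy \textup{Q($R_i$)} and
\[
\EE[X_iuu'X_i']=\EE[Y_iuu'Y_i']\qquad\text{for all }u\in\RR^N .
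\]
Let $\lambda_i=\max_{|u|=1}\EE|Y_iu|^2$. Then
\begin{equation}\label{eq:main}
|\EE\,\mn(z)-\EE\,\gmn(z)|\le\frac1{nv^3}\sum_{i=1}^n(4R_i+32\lambda_i)\le\frac{70}{nv^3}\sum_{i=1}^nR_i .
\end{equation}
\end{theorem}

\begin{proof}
We may take $M_n$ and $GM_n$ independent. Let $H_i$ be the symmetric matrix with zero diagonal blocks and strips $X_1,\dots,X_i,Y_{i+1},\dots,Y_n$. Thus $H_0=GM_n/\sqrt N$ and $H_n=M_n/\sqrt N$.

Fix $i$, condition on all strips of index other than $i$, and move the $i$-th block of coordinates to the front. Then $H_i$ and $H_{i-1}$ become
\begin{equation}\label{eq:swap}
\begin{pmatrix}0&L+X\\(L+X)'&Z\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&L+Y\\(L+Y)'&Z\end{pmatrix}.
\end{equation}
Here $X$ and $Y$ are $X_i$ and $Y_i$ with their $i$-th block, which is zero, deleted. They still satisfy Q($R_i$) and the moment condition. The matrix $L$ holds the entries of the block row that come from earlier strips. Both $L$ and $Z$ are fixed by the conditioning, so Theorem \ref{thm:strip} gives
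\[
\bigl|\EE\tr(H_i-z)^{-1}-\EE\tr(H_{i-1}-z)^{-1}\bigr|\le d(4R_i+32\lambda_i)/v^3 .
\]
Summing over $i$ and dividing by $N$ gives the first inequality. The second holds because $\lambda_i\le2.05R_i$ by Fact \ref{fact:gauss}.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:main}}

\begin{corollary}\label{cor:lsd}
If moreover $n^{-1}\sum_iR_i\to0$, then almost surely $\mn-\gmn\to0$ on $\CC^+$. In particular, if one of $M_n/\sqrt N$ and $GM_n/\sqrt N$ has an LSD, the other has the same LSD.
\end{corollary}

\begin{proof}
The difference of the expectations tends to $0$ at every $z$ by \eqref{eq:main}. The rest is the usual concentration argument; see \cite{GL} and \cite[Section 2]{EW}.

A symmetric perturbation of rank $r$ moves the spectral distribution function by at most $r/N$ \cite[Theorem A.43]{BS}. It therefore moves the Stieltjes transform by at most $\pi r/(Nv)$. Changing one strip has $r\le2d$. McDiarmid's inequality, applied to real and imaginary parts, gives
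\[
P\bigl(|\mn(z)-\EE\,\mn(z)|>t\bigr)\le4\exp\bigl(-nv^2t^2/(4\pi^2)\bigr),
\]
and likewise for $\gmn$. Apply the Borel--Cantelli lemma on a countable dense set of $z$, extend to $\CC^+$ by equicontinuity, and use the continuity theorem for Stieltjes transforms.
\end{proof}

\begin{remark}[The entries to the left of the diagonal]\label{rem:gap}
The strip-replacement theorem in Appendix B of \cite{EW} asks that the whole block row be independent of $Z$ and satisfy Assumption B1. The hypotheses of their main theorem give this for $X$ in \eqref{eq:swap}, but not for $L+X$.

For example, take $d=1$, $n=3$, $X_1=(0,\epsilon,\epsilon)$ with $\epsilon$ a random sign, and $X_2=(0,0,x)$ with $x\sim\mathcal N(0,\sigma^2)$. Then $X_2$ satisfies Q($\sigma^2$). For $i=2$, the row $L+X=(\epsilon,x)$ is not independent of $Z=\left(\begin{smallmatrix}0&\epsilon\\\epsilon&0\end{smallmatrix}\right)$. Conditioning on $\epsilon$ does not help, because
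\[
(L+X)(Z-\ii)^{-1}(L+X)'=x+\tfrac{\ii}{2}(1+x^2)
\]
fluctuates on the scale $\sigma$, not $\sigma^2$. The term $32\lambda_i$ in \eqref{eq:main} accounts for such cross terms.
\end{remark}

\begin{remark}[The constant]\label{rem:const}
Under the hypotheses of that strip-replacement theorem, the case $L=0$ of Theorem \ref{thm:strip} applies to the whole row. It gives the factor $4$, which is at most $4+2K_i(z)$.

In general, \eqref{eq:main} implies \eqref{eq:EW} exactly as printed whenever
\begin{equation}\label{eq:cond}
16\sum_i\lambda_i\le\sum_iK_i(z)R_i .
\end{equation}
By Fact \ref{fact:gauss}, this always holds after $K_i$ is replaced by $\max(K_i,33)$, which is again admissible in Assumption B1.2. We do not prove \eqref{eq:EW} for choices of $K_i$ that violate \eqref{eq:cond}.

On the other hand, taking $\Gamma=\operatorname{Re}z$ shows that $K_i(z)\ge\|\EE\,X_iX_i'\|/v^2$. So \eqref{eq:main} is the stronger bound near the real axis.
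\end{remark}

\section{Application to matrices with independent blocks}\label{sec:blocks}

Suppose that the blocks of $M_n$ above the diagonal are independent, and that each row of each block has a covariance matrix of norm at most $C$. Each of the $d$ rows of $X_i$ then has a covariance matrix of norm at most $C/N$. Hence $\lambda_i\le C/n$, and \eqref{eq:main} gives
\[
|\EE\,\mn(z)-\EE\,\gmn(z)|\le\frac{4}{nv^3}\sum_{i=1}^nR_i+\frac{32C}{nv^3}.
\]
This is the setting of \cite[Section 4]{EW}, which includes Haar-distributed blocks in $O(d)$ and $SO(d)$. There $K_i(z)=Cd/v^2$, and $R_i$ is taken to be a constant multiple of $n^{-\alpha}$ with $0<\alpha\le1/2$. So \eqref{eq:cond} holds for large $n$, and \eqref{eq:EW} follows with its printed constant.

\appendix

\section{Preliminaries for Theorem \ref{thm:main}}

Fix a real symmetric $m\times m$ matrix $Z$, and let $G=(Z-z)^{-1}$. A \emph{list} is a finite sequence $A=(A_1,\dots,A_k)$ of real $d\times m$ matrices, also viewed as one $d\times km$ matrix. Define
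\begin{gather*}
T(A)=\begin{pmatrix}0&A\\A'&Z\oplus\dots\oplus Z\end{pmatrix},\qquad
f(A)=\tr(T(A)-z)^{-1}-k\tr G,\\
Q_p(A)=\sum_{j=1}^kA_jG^pA_j'\qquad(p=1,2).
\end{gather*}

\begin{lemma}\label{lem:f}
\textup{(a)} For any two lists $A$ and $B$, of any lengths,
\[
|f(A)-f(B)|\le\frac{\|Q_1(A)-Q_1(B)\|_1}{v^2}+\frac{\|Q_2(A)-Q_2(B)\|_1}{v}.
\]
\textup{(b)} If $A$ is deterministic and $W$ is a centered random list of the same length, then
\[
|\EE f(A+W)-f(A)|\le2\,\EE\|W\|_F^2/v^3 .
\]
\end{lemma}

\begin{proof}
(a) By Schur's formulas, the upper left $d\times d$ corner of $(T(A)-z)^{-1}$ is $g(A)=-(z+Q_1(A))^{-1}$, and
\[
\det(T(A)-z)=\det(Z-z)^k\det(-z-Q_1(A)).
\]
Taking logarithmic derivatives in $z$ gives $f(A)=-\partial_z\log\det(z+Q_1(A))$.

Let $\Delta=Q_1(A)-Q_1(B)$. For $0\le t\le1$, the concatenated list $C_t=(\sqrt t\,A,\sqrt{1-t}\,B)$ has $Q_1(C_t)=Q_1(B)+t\Delta$. So $f(C_0)=f(B)$ and $f(C_1)=f(A)$. The determinant $\det(z+Q_1(C_t))$ is smooth in $(t,z)$ and nonzero, so we may exchange derivatives:
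\[
\partial_tf(C_t)=\partial_z\tr\bigl(g(C_t)\Delta\bigr)
=\tr\bigl(\partial_zg(C_t)\,\Delta\bigr)+\tr\bigl(g(C_t)\,\partial_z\Delta\bigr).
\]
The matrices $g(C_t)$ and $\partial_zg(C_t)$ are corners of $(T(C_t)-z)^{-1}$ and $(T(C_t)-z)^{-2}$. Their norms are thus at most $1/v$ and $1/v^2$. Since $\partial_z\Delta=Q_2(A)-Q_2(B)$, integrating over $t$ proves (a).

(b) Let $S_0$ and $S_1$ be the resolvents of $T(A)$ and $T(A+W)$, and let $V=T(A+W)-T(A)$. Then
\[
S_1-S_0=-S_0VS_0+S_0VS_1VS_0 .
\]
The first term has mean zero. The trace of the second has modulus at most $\|V\|_F^2/v^3=2\|W\|_F^2/v^3$.
\end{proof}

\begin{theorem}[Exchange of one strip]\label{thm:strip}
Let $X$ and $Y$ be centered real $d\times m$ random matrices satisfying \textup{Q($R$)}, with $\EE[Xuu'X']=\EE[Yuu'Y']$ for all $u\in\RR^m$. Let $\lambda=\max_{|u|=1}\EE|Xu|^2=\max_{|u|=1}\EE|Yu|^2$. Then, for every deterministic $L\in\RR^{d\times m}$,
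\[
|\EE f(L+X)-\EE f(L+Y)|\le d(4R+32\lambda)/v^3 .
\]
If $L=0$, the bound is $4dR/v^3$, and $X$ and $Y$ need not be centered.
\end{theorem}

\begin{proof}
Write the second-moment matrix of the $dm$ entries of $X$ as $\sum_jb_jb_j'$, and reshape each vector $b_j$ into a $d\times m$ matrix $B_j$. The deterministic list $B=(B_j)$ satisfies
\[
Q_p(B)=\EE[XG^pX']=\EE[YG^pY'] .
\]
The second equality holds because $G^p$ is a linear combination of matrices $uu'$ with $u$ real.

Let $P$ be the orthogonal projection of $\RR^m$ onto the span of the real and imaginary parts of the columns of $GL'$ and $G^2L'$. Put $W=XP$. Then $W$ is centered, and $w:=\EE\|W\|_F^2\le4d\lambda$ because $P$ has rank at most $4d$.

By construction $WG^pL'=XG^pL'$ for $p=1,2$. Since $G'=G$, also $LG^pW'=LG^pX'$. All terms containing $L$ therefore cancel in
\[
Q_p(L+X)-Q_p(L+W,B)=\bigl(XG^pX'-\EE[XG^pX']\bigr)-WG^pW' .
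\]
By Q($R$), the expected trace norm of this $d\times d$ matrix is at most $(dR+w)/v^p$. Parts (a) and (b) of Lemma \ref{lem:f} now give, respectively,
\begin{align*}
|\EE f(L+X)-\EE f(L+W,B)|&\le2(dR+w)/v^3,\\
|\EE f(L+W,B)-f(L,B)|&\le2w/v^3 .
\end{align*}
So $\EE f(L+X)$ is within $d(2R+16\lambda)/v^3$ of $f(L,B)$. The same holds for $\EE f(L+Y)$, with the same list $B$, and the bound follows. If $L=0$, then $W=0$ and $w=0$.
\end{proof}

The next fact is the only place where the Gaussian law is used. For a qualitative relative, see \cite[Proposition 2.1]{Y1}.

\begin{fact}\label{fact:gauss}
If $Y$ is a centered Gaussian matrix satisfying \textup{Q($R$)}, then $\EE|Yu|^2\le2.05R$ for every real unit vector $u$.
\end{fact}

\begin{proof}
Put $\xi=Yu$ and $\Sigma=\EE\,\xi\xi'$. For $\Gamma=\operatorname{Re}z+t(I-uu')$ we have $(\Gamma-z)^{-1}\to(\ii/v)uu'$ as $t\to\infty$. So \eqref{eq:Q} and Fatou's lemma give $\EE\|\xi\xi'-\Sigma\|\le R$.

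Testing against a top eigenvector of $\Sigma$ yields $\|\Sigma\|\,\EE|\gamma^2-1|\le R$, where $\gamma\sim\mathcal N(0,1)$. Since $\EE|\gamma^2-1|=4/\sqrt{2\pi e}>0.96$,
\[
\EE|\xi|^2=\EE\|\xi\xi'\|\le R+\|\Sigma\|\le2.05R .\qedhere
\]
\end{proof}

\end{document}
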